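\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqbar}{\overline{\mathbb F}_q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\on{pr}}
\newcommand{\Frob}{\on{Frob}}
\newcommand{\can}{\on{can}}
\newcommand{\Weil}{\on{Weil}}
\newcommand{\FWeil}{\on{FWeil}}
\newcommand{\PF}{\mathsf F}
\newcommand{\sm}{\smallsetminus}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[Frobenius graphs and the cohomology of shtukas]{Frobenius graphs and the smoothness of the cohomology of stacks of shtukas}
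\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xue's theorem that, for every reductive group, the compactly supported cohomology sheaves of stacks of shtukas are ind-smooth. The only facts about shtukas that it uses are the formal properties of fusion and of the partial Frobenius morphisms. It needs no Hecke operators, no Eichler--Shimura relations and no form of Drinfeld's lemma on fundamental groups.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $\Fq$, a smooth projective geometrically connected curve $X$ over it with function field $F$, and a connected reductive $F$-group $G$. Our coefficient field $E$ is a finite extension of $\mathbb Q_\ell(\sqrt q)$, where $\ell\nmid q$.

Fix a level, that is, a finite subscheme $N\subset X$. If $G$ is split, put $U=X\sm N$ and write ${}^LG$ for the dual group $\widehat G$. For general $G$, the meaning of $U$ and ${}^LG$ is recalled in \ref{nonsplit}. To a finite set $I$ and a finite dimensional representation $W$ of $({}^LG)^I$ is attached a stack of shtukas over $U^I$ (\cite{var}, \cite{laf}). Its compactly supported cohomology in degree $j\in\Z$ is an ind-constructible $E$-sheaf
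$$\mc H^j_{G,N,I,W}\quad\text{over } U^I.$$
Let $\ov\eta$ and $\ov{\eta_I}$ be geometric generic points of $X$ and $X^I$. We give a new proof of the main theorem of C.~Xue's paper \cite{xue}.

\begin{thm}[Theorem \ref{thm-main}]\label{thm-intro}
Every specialization map from $\ov{\eta_I}$ to a geometric point $\ov x$ of $U^I$ induces a bijection
$$\mc H^j_{G,N,I,W}\big|_{\ov x}\isom \mc H^j_{G,N,I,W}\big|_{\ov{\eta_I}},$$
and $\mc H^j_{G,N,I,W}$ is an inductive limit of smooth $E$-sheaves over $U^I$.
\end{thm}

Write $\mc H$ for this sheaf. The proof in \cite{xue} brings in the cohomology sheaf $\mc K$ of $W\boxtimes W^*\boxtimes W$, which depends on three groups of legs $x,y,z\in U^I$. A creation operator maps $\mc H$ to $\mc K$ along $y=z$, and an annihilation operator maps $\mc K$ to $\mc H$ along $y=x$. To pass from the first locus to the second, Xue shows that $\mc K$ is constant over products of geometric points of the curve. This is the hard part of \cite{xue}. It rests on the Eichler--Shimura relations, on a finiteness property over Hecke algebras derived from them, and on a version of Drinfeld's lemma for modules over such algebras. The method has since been extended to nearby cycles by Salmon \cite{salmon} and by Eteve and Xue \cite{ex}. The latter recover Theorem \ref{thm-intro}, again using the Eichler--Shimura relations and Drinfeld's lemma.

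\medskip

We show that the constancy statement can be dispensed with. Let $\phi$ be the Frobenius morphism of $U^I$. The partial Frobenius morphisms provide an annihilation operator along each graph $y=\phi^n(x)$, and the union of these graphs is Zariski dense. Any finite number of classes lie in one constructible subsheaf of $\mc K$. We first fix this subsheaf, and then annihilate along a graph in general position with respect to it. As a result, we only need properties that every constructible sheaf has over a dense open set.

\medskip

Section 1 collects these properties. In Section 2 we deduce from them a criterion for ind-smoothness over any smooth variety over $\Fq$. In Section 3 we check that the criterion applies to shtukas, for split and non-split groups at once. This completes the proof of Theorem \ref{thm-intro}.

Section 4 is a complement. We combine the same method with the classical lemma of Drinfeld on finite coverings to recover, still without Hecke operators, the second result of \cite{xue}. (It is noted there that X.~Zhu had proved the unramifiedness of this action earlier.)

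\begin{prop}[Proposition \ref{prop-weil}]
The partial Frobenius morphisms give rise to an action of $\Weil(U,\ov\eta)^I$ on $\mc H^j_{G,N,I,W}\big|_{\ov{\eta_I}}$.
\end{prop}

Several ideas are borrowed. The use of $\mc K$ and of the ``Zorro'' identity to prove smoothness is due to Xue. The creation and annihilation operators are V.~Lafforgue's, and so is the idea of inserting a partial Frobenius morphism between them (\cite{laf}, Sections 5--7). Moving a point into a dense open set by partial Frobenius morphisms appears in \cite{laf}, Propositions 8.31--8.32, and in \cite{xue}, there together with Hecke finiteness or the Eichler--Shimura relations. Lemmas \ref{lem-ind}, \ref{lem-dense} and \ref{lem-mono} are known, and we include their proofs. To our knowledge, Lemma \ref{lem-move} and Proposition \ref{prop-crit} are new.

\section{Specialization maps and monodromy}

In this section, which does not involve shtukas, we fix conventions on specialization maps and recall the density of Frobenius orbits. We then study a constructible sheaf over $Z\times Z$ along a general fiber $y\times Z$.

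\subsection{Reminders on specialization maps}

\sssec{}
A \emph{variety} is a smooth, separated, geometrically connected scheme of finite type over $\Fq$ or over an algebraically closed extension of $\Fq$. A \emph{sheaf} is an ind-object of the category of constructible $E$-sheaves. We write $\mc G_u$ for the fiber of $\mc G$ at a geometric point $u$.

Constructible $E$-sheaves form a noetherian abelian category (\cite{sga5} VI 1). So every sheaf is the filtered union of its constructible subsheaves, and a morphism that is bijective on all fibers is an isomorphism. Every constructible sheaf is smooth over a dense open set.

\sssec{}\label{gen}
Let $T$ be a variety. Let $\ov\tau$ be the spectrum of an algebraic closure of its function field, and $\Pi_T$ the corresponding absolute Galois group. A specialization map $\alpha:u'\to u$ is a $T$-morphism from $u'$ to the strict henselization $T_{(u)}$ (\cite{sga4} VIII 7). It induces a map $\alpha^*:\mc G_u\to\mc G_{u'}$. These maps are compatible with composition, with morphisms of sheaves and with inverse images.

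When $u'=\ov\tau$, we call $\alpha^*$ a \emph{generization at $u$}. It is bijective if $\mc G$ is smooth near $u$. The scheme $T_{(u)}$ is normal, hence integral, and its function field is algebraic over that of $T$. Therefore
\begin{equation}\label{orbit}
\text{the generizations }\mc G_u\to\mc G_{\ov\tau}\text{ form a single orbit under }\Pi_T.
\end{equation}
In particular they all have the same kernel, and if one is surjective then all are. Extending the base field does not change geometric fibers, and a generization computed after such an extension is also a generization over $T$.

\begin{lem}[cf.\ \cite{xue}, Section 1.1]\label{lem-ind}
If all generizations of a sheaf $\mc H$ over $T$ are bijective, then $\mc H$ is an inductive limit of smooth sheaves.
\end{lem}

\begin{proof}
Write $\mc H$ as a filtered union of constructible subsheaves $\mc F_\lambda$. The inertia groups in $\Pi_T$ are the stabilizers of the specialization maps $\alpha:\ov\tau\to u$. The stabilizer of $\alpha$ acts trivially on the image of $\alpha^*$, which is all of $\mc H_{\ov\tau}$. So $\Pi_T$ acts through $\pi_1(T,\ov\tau)$, and $(\mc F_\lambda)_{\ov\tau}$ is the fiber of a smooth sheaf $\mc L_\lambda$ over $T$.

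The sheaves $\mc F_\lambda$ and $\mc L_\lambda$ agree over a dense open set $\iota:V\hookrightarrow T$, and $\mc L_\lambda=\iota_*\iota^*\mc L_\lambda$ since $T$ is normal. Hence there is a unique morphism $\mc F_\lambda\to\mc L_\lambda$ that is the identity at $\ov\tau$. The resulting morphism $\mc H\to\varinjlim\mc L_\lambda$ is bijective at $\ov\tau$. Both sides have bijective generizations, so it is bijective on every fiber.
\end{proof}

\subsection{Density of Frobenius orbits}

\begin{lem}[cf.\ \cite{lau}, Lemma 9.2.1]\label{lem-dense}
Let $Y$ be a variety over $\Fq$ with Frobenius morphism $\phi$. Let $K$ be an algebraically closed field and let $t\in Y(K)$ lie over the generic point of $Y$. For every $d\geq1$, the points $\phi^{dn}(t)$, $n\in\N$, are Zariski dense in $Y_K$.
\end{lem}

\begin{proof}
We may assume that $Y=\on{Spec}A$, and view $A$ as a subring of $K$ by means of $t$. Write a function on $Y_K$ as $f=\sum_{i=1}^r a_i\otimes\lambda_i$, where $\lambda_i\in K$ and the $a_i\in A$ are linearly independent over $\Fq$. Then
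$$f(\phi^{dn}(t))=\sum_i\lambda_i\,a_i^{q^{dn}}.$$
Since $Y$ is geometrically integral, the $a_i$ remain independent over $\mathbb F_{q^d}$ in $K$. The Moore matrix $(a_i^{q^{dn}})_{1\le i\le r,\ 0\le n<r}$ is therefore invertible: otherwise a nonzero polynomial $\sum_{n<r}\mu_nS^{q^{dn}}$ would vanish on the $\mathbb F_{q^d}$-span of the $a_i$, and so have more roots than its degree. Thus if $f$ vanishes at all the points $\phi^{dn}(t)$, then $f=0$.
\end{proof}

\subsection{Constructible sheaves over $Z\times Z$}

\sssec{}\label{setting}
Let $Z$ be a variety over an algebraically closed field $K$. A statement holds for \emph{general} $y\in Z(K)$ if it holds for all $K$-points of some dense open set. Let $\ov\xi$ and $\ov\zeta$ be geometric generic points of $Z$ and $Z\times Z$, as in \ref{gen}. The first projection gives an exact sequence
$$1\to\Pi_0\to\Pi_{Z\times Z}\to\Pi_Z\to1,$$
where $\Pi_0$ is the absolute Galois group of the function field of $\ov\xi\times Z$.

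Let $\mc G$ be a constructible sheaf over $Z\times Z$. Put $L=\mc G_{\ov\zeta}$, and let $\Gamma$ and $\Gamma_0$ be the images of $\Pi_{Z\times Z}$ and $\Pi_0$ in $\on{GL}(L)$. They are compact $\ell$-adic Lie groups, and $\Gamma_0$ is normal in $\Gamma$.

\sssec{}\label{frattini}
The Frattini subgroup of a compact $\ell$-adic Lie group is open (\cite{serre} 10.6). So $\Gamma_0$ has an open normal subgroup $\Phi$ such that no proper closed subgroup of $\Gamma_0$ maps onto $\Gamma_0/\Phi$. In particular $\Gamma_0$ is topologically finitely generated.

The next lemma is a case of Pink's specialization theorem (\cite{katz} 8.18.2). We prove it by Serre's Frattini argument.

\begin{lem}\label{lem-mono}
For general $y\in Z(K)$, every generization $\mc G_{(y,\ov\xi)}\to L$ is bijective and identifies the image of $\Pi_Z$ in $\on{GL}(\mc G_{(y,\ov\xi)})$ with $\Gamma_0$.
\end{lem}

\begin{proof}
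Let $V\subset Z\times Z$ be a dense open set over which $\mc G$ is smooth, and let $B=\pr_1(V)$. For $y\in B(K)$, the fiber $V_y$ is dense and open in $Z$. So the generization is bijective, and it identifies the image of $\Pi_Z$ with the image $\Gamma_y$ of $\pi_1(V_y)\to\pi_1(V)\to\Gamma$.

The quotient $\Gamma/\Gamma_0$ is the Galois group of an extension of $K(Z)$ whose pullback by $\pr_1$ is unramified over $V$. This extension is unramified over $B$, because $V\to B$ is smooth and surjective and normalization commutes with smooth base change. Thus $\pi_1(V)\to\Gamma/\Gamma_0$ factors through $\pi_1(B)$, and $\Gamma_y\subset\Gamma_0$.

Choose an open normal subgroup $\Gamma'\subset\Gamma$ with $\Gamma'\cap\Gamma_0\subset\Phi$. Let $V'\to V$ be the associated covering, with group $\Gamma/\Gamma'$. The fiber of $V'\to B$ at $y$ has $[\Gamma:\Gamma'\Gamma_y]$ connected components, and its geometric generic fiber has $[\Gamma:\Gamma'\Gamma_0]$. For general $y$ these two numbers are equal (\cite{ega} 9.7.8). Then $\Gamma_0=(\Gamma'\cap\Gamma_0)\Gamma_y$, so $\Gamma_y=\Gamma_0$ by \ref{frattini}.
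\end{proof}

\begin{lem}\label{lem-move}
Let $M$ be a finite dimensional $E$-vector space, $M_Z$ the constant sheaf, and $c:M_Z\to\Delta^*\mc G$ a morphism, where $\Delta:Z\to Z\times Z$ is the diagonal. Let $s\in Z(K)$. For general $y\in Z(K)$, there are specialization maps $\alpha:\ov\xi\to y$ and $\beta:\ov\xi\to s$ in $Z$ such that, for the sheaf $\mc G|_{y\times Z}$,
$$\alpha^*\big(c_y(M)\big)\subset\beta^*\big(\mc G_{(y,s)}\big)\quad\text{in }\mc G_{(y,\ov\xi)}.$$
\end{lem}

\begin{proof}
Let $\Omega\subset\on{Hom}(M,L)$ be the set of maps $g\circ c_u$, where $u$ is a geometric point of $Z$ and $g$ is a generization at $\Delta(u)$.

\smallskip
Step (1): \emph{$\Omega$ is a single orbit under $\Gamma_0$.} Fix a specialization map $\ov\zeta\to\Delta(\ov\xi)$. Let $g$ be the associated generization and put $m=g\circ c_{\ov\xi}$. For any specialization map $\sigma:\ov\xi\to u$ we have $g\circ\Delta(\sigma)^*\circ c_u=m$, because $M_Z$ is constant. By (\ref{orbit}), $\Omega=\Pi_{Z\times Z}\cdot m$.

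The fixed specialization map determines a decomposition group $D\subset\Pi_{Z\times Z}$ at the generic point $\delta$ of the diagonal. The group $D$ maps onto the absolute Galois group of $\delta$, and $g$ is equivariant for this map. The Galois group of $\delta$ acts trivially on $c_{\ov\xi}(M)$, so $D$ fixes $m$. Since $\pr_1$ maps $\delta$ isomorphically to the generic point of $Z$, the group $D$ maps onto $\Pi_Z$. Hence $\Pi_{Z\times Z}=\Pi_0D$ and $\Omega=\Gamma_0\cdot m$.

\smallskip
Step (2). Take $y$ as in Lemma \ref{lem-mono} and such that $\mc G|_{Z\times s}$ is smooth near $y$. Identify $\mc G_{(y,\ov\xi)}$ with $L$ by a generization, and start with any $\alpha$ and $\beta$. Then $\alpha^*\circ c_y$ belongs to $\Omega$, and $\beta^*$ is a generization at $(y,s)$. Specialization maps in $Z\times s$ give
$$\mc G_{(s,s)}\longrightarrow\mc G_{(\ov\xi,s)}\xleftarrow{\ \sim\ }\mc G_{(y,s)}.$$
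By (\ref{orbit}), $\beta^*$ is the right arrow followed by some generization at $(\ov\xi,s)$. So the image of $\beta^*$ contains the image of a generization at $(s,s)$. In particular it contains $m'(M)$ for some $m'\in\Omega$.

By Step (1), $m'=\gamma\circ\alpha^*\circ c_y$ with $\gamma\in\Gamma_0$. By Lemma \ref{lem-mono}, $\gamma$ comes from an element of $\Pi_Z$. Translating $\alpha$ by this element replaces $\alpha^*$ by $\gamma\circ\alpha^*$, which gives the required inclusion.
\end{proof}

\section{A criterion for ind-smoothness}

This section proves Proposition \ref{prop-crit}, which we apply to shtukas in Section~3.

\subsection{The statement}

\sssec{}
Let $Y$ be a variety over $\Fq$ with Frobenius morphism $\phi$. We denote inverse images by substituting variables. For instance, if $\mc K$ is a sheaf over $Y^3$, then $\mc K(x,y,y)$ is its inverse image under the map $Y^2\to Y^3$, $(x,y)\mapsto(x,y,y)$.

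For every sheaf $\mc H$ over $Y$ and every $n\in\N$, there is the canonical Frobenius isomorphism $\can_n:\mc H(x)\isom\mc H(\phi^nx)$. It is functorial in $\mc H$, so it respects subsheaves.

\begin{prop}\label{prop-crit}
Let $\mc H$ be a sheaf over $Y$ and $\mc K$ a sheaf over $Y^3$. Suppose given morphisms of sheaves over $Y^2$
$$c:\mc H(x)\to\mc K(x,y,y),\qquad e_n:\mc K(x,\phi^nx,z)\to\mc H(z)\quad(n\in\N)$$
such that, for every $n$, the composition
\begin{equation}\label{hyp}
\mc H(x)\xrightarrow{\ c\ }\mc K(x,\phi^nx,\phi^nx)\xrightarrow{\ e_n\ }\mc H(\phi^nx)
\end{equation}
is $\can_n$. Then all generizations of $\mc H$ are bijective.
\end{prop}

\sssec{}
It suffices to treat generizations at points $s\in Y(\Fqbar)$. Indeed, let $g$ be a generization at any geometric point $u$, and let $a\in\mc H_u$. Choose a constructible subsheaf $\mc F$ with $a\in\mc F_u$. Its restriction to the closure of the image of $u$ is smooth near some $\Fqbar$-point $s$. For a specialization map $\sigma:u\to s$, the element $a$ then lies in the image of $\sigma^*$. If the generization $g\circ\sigma^*$ is bijective, then $g$ is surjective, and $g(a)=0$ forces $a=0$.

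From now on we fix $s\in Y(\Fqbar)$. Let $K\supset\Fqbar$ be an algebraic closure of the function field of $Y$, and $t\in Y(K)$ the geometric generic point. Put
$$t_n=\phi^n(t)\in Y(K),\qquad \ov Y=Y_{\Fqbar},\qquad Z=Y_K.$$

\subsection{Injectivity}

Here we set $z=s$ and let $x$ and $y$ vary.

Let $\sigma:t\to s$ be a specialization map in $\ov Y$, and let $a\in\mc H_s$ satisfy $\sigma^*a=0$. Put $b=c(a)\in\mc K_{(s,s,s)}$. Over $\ov Y\times\ov Y$, choose a constructible subsheaf $\mc G\subset\mc K(x,y,s)$ with $b\in\mc G_{(s,s)}$. Let $V$ be a dense open set over which $\mc G$ is smooth.

The specialization map $(t,s)\to(s,s)$ induced by $\sigma$ sends $b$ to $c(\sigma^*a)=0$. So one generization of $\mc G$ at $(s,s)$ kills $b$. By (\ref{orbit}) they all do.

Choose $d\ge1$ with $\phi^d(s)=s$. The fiber of $V$ over $x=t$ is a dense open subset of $Z$. By Lemma \ref{lem-dense}, there is a multiple $n$ of $d$ such that $(t,t_n)$ lies in $V$. The image of $\sigma$ under $(\on{id},\phi^n)$ is a specialization map $(t,t_n)\to(s,s)$. Let $b'\in\mc G_{(t,t_n)}$ be the resulting image of $b$. A generization at $(t,t_n)$ is injective and kills $b'$, so $b'=0$.

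Along $z=s$, the morphism $e_n$ maps the sheaf $\mc K(x,\phi^nx,s)$ over $\ov Y$ to the \emph{constant} sheaf with fiber $\mc H_s$. Hence $e_n(b)=e_n(b')=0$. By (\ref{hyp}) this says that $\can_n(a)=0$, so $a=0$.

\subsection{Surjectivity}\label{surj}

Here we set $x=t$ and let $y$ and $z$ vary. Thus $\mc K(t,y,z)$ is a sheaf over $Z\times_KZ$, and the $t_n$ are closed points of $Z$. We use the notation of \ref{setting}.

Let $\mc F\subset\mc H$ be a constructible subsheaf over $Y$, and put $M=\mc F_t$. The morphism $c$ restricts to $M_Z\to\mc K(t,y,y)$. Since $M_Z$ is constructible, this factors through $\Delta^*\mc G$ for some constructible subsheaf $\mc G\subset\mc K(t,y,z)$.

By Lemma \ref{lem-dense}, the conclusion of Lemma \ref{lem-move} holds at $y=t_n$ for some $n$. So there are specialization maps $\alpha:\ov\xi\to t_n$ and $\beta:\ov\xi\to s$ in $Z$ with
$$\alpha^*\big(c_{t_n}(M)\big)\subset\beta^*\big(\mc G_{(t_n,s)}\big).$$
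Now $e_n$ restricts to a morphism of sheaves $\mc G|_{t_n\times Z}\to\mc H|_Z$, and so commutes with $\alpha^*$ and $\beta^*$. By (\ref{hyp}), it sends $c_{t_n}(M)$ onto $\can_n(\mc F_t)=\mc F_{t_n}$. Applying it to the inclusion above gives
$$\alpha^*(\mc F_{t_n})\subset\beta^*(\mc H_s)\quad\text{in }\mc H_{\ov\xi}.$$
The point $t_n$ lies over the generic point of $Y$. So $\mc F|_Z$ is smooth near $t_n$, and the left side equals $\mc F_{\ov\xi}$. This subspace is stable under $\Pi_Z$. By (\ref{orbit}), it is therefore contained in the image of every generization $\mc H_s\to\mc H_{\ov\xi}$. As $\mc F$ varies, the spaces $\mc F_{\ov\xi}$ exhaust $\mc H_{\ov\xi}$. This proves surjectivity, and with it Proposition \ref{prop-crit}. \qed

\begin{rem}
The operator $e_0$ alone would not be enough. Let $Y$ be a curve, $s\in Y(\Fq)$, and $\mc H$ the skyscraper sheaf at $s$ with fiber $E$. Let $\mc K$ be the constant sheaf $E$ on the closed set $\{x=s,\ y=z\}\cup\{x=y,\ z=s\}$, extended by zero. Then $\mc K(x,y,y)=\mc H(x)$ and $\mc K(x,x,z)=\mc H(z)$, so the hypothesis holds for $n=0$.
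\end{rem}

\section{Application to the cohomology of stacks of shtukas}

We now construct the data required by Proposition \ref{prop-crit} and deduce Theorem \ref{thm-main}.

\subsection{Reminders on the cohomology sheaves}

\sssec{}\label{nonsplit}
For split $G$ we have $U=X\sm N$ and ${}^LG=\widehat G$. In general we are in the setting of \cite{laf} Section 12 and \cite{xue} Section 6. The group $G$ is extended to a smooth group scheme over $X$, which is reductive outside a finite set of places and parahoric at those places. Then $U$ is the complement in $X$ of $N$ and of this finite set. The group ${}^LG$ is the $L$-group formed with a finite Galois group, and $E$ is large enough that its irreducible representations are defined over $E$.

As usual, we fix a cocompact lattice $\Xi\subset Z_G(F)\backslash Z_G(\mathbb A)$, where $Z_G$ is the center of $G$. Take the $j$-th direct image with compact support, on $U^I$, of the Satake sheaf over a Harder--Narasimhan truncation $\on{Cht}^{\le\mu}_{G,N,I,W}/\Xi$. This is a constructible sheaf, and $\mc H^j_{G,N,I,W}$ is the inductive limit of these sheaves over $\mu$. We fix $G$, $N$ and $j$, and write it $\mc H_{I,W}$.

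\sssec{}\label{input}
We use only the following three properties. For split groups see \cite{laf}, Proposition 4.12, Section 4.3 and Proposition 4.14. For general groups see \cite{laf}, Section 12.3.

\smallskip
(a) \emph{Fusion.} The sheaf $\mc H_{I,W}$ is functorial in $W$. For a map $\theta:I\to J$, let $\Delta_\theta:U^J\to U^I$ be the morphism $(x_k)_{k\in J}\mapsto(x_{\theta(i)})_{i\in I}$, and let $W^\theta$ be the restriction of $W$ along the analogous morphism $({}^LG)^J\to({}^LG)^I$. There are isomorphisms
$$\chi_\theta:\Delta_\theta^*\mc H_{I,W}\isom\mc H_{J,W^\theta},$$
functorial in $W$ and compatible with composition of maps.

\smallskip
(b) \emph{Partial Frobenius morphisms.} Let $\Frob_i:U^I\to U^I$ be the Frobenius morphism on the factor $i$ and the identity on the other factors. There are commuting isomorphisms
$$\PF_i:\Frob_i^*\mc H_{I,W}\isom\mc H_{I,W}\qquad(i\in I),$$
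functorial in $W$, whose product is the total Frobenius isomorphism $\can_1^{-1}$.

\smallskip
(c) \emph{Compatibility.} For $k\in J$, the isomorphism $\chi_\theta$ carries $\prod_{\theta(i)=k}\PF_i$ to $\PF_k$.

\subsection{Annihilation along Frobenius graphs}

\sssec{}
Put
$$Y=U^I,\qquad\mc H=\mc H_{I,W},\qquad\mc K=\mc H_{I\sqcup I\sqcup I,\,W\boxtimes W^*\boxtimes W}.$$
By (a), the coevaluation $\mathbf 1\to W^*\otimes W$ and the evaluation $W\otimes W^*\to\mathbf 1$ give the creation and annihilation operators of \cite{laf} Section 5:
\begin{align*}
c&:\ \mc H(x)\simeq\mc H_{I\sqcup I,\,W\boxtimes\mathbf 1}\to\mc H_{I\sqcup I,\,W\boxtimes(W^*\otimes W)}\simeq\mc K(x,y,y),\\
e&:\ \mc K(y,y,z)\simeq\mc H_{I\sqcup I,\,(W\otimes W^*)\boxtimes W}\to\mc H_{I\sqcup I,\,\mathbf 1\boxtimes W}\simeq\mc H(z).
\end{align*}
Again by (a), along $x=y=z$ the morphism $e\circ c$ is induced by the composition $W\to W\otimes W^*\otimes W\to W$. So it is the identity of $\mc H$. This is the ``Zorro'' identity.

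\sssec{}
For $\nu\in\N^I$, put $\phi^\nu=\prod_i\Frob_i^{\nu_i}:Y\to Y$. The partial Frobenius morphisms of $\mc H$, and those of $\mc K$ indexed by the first copy of $I$, give isomorphisms
$$\PF^\nu_{\mc H}:\mc H(\phi^\nu x)\isom\mc H(x),\qquad\PF_{\mc K}^\nu:\mc K(\phi^\nu x,y,z)\isom\mc K(x,y,z).$$
In the definition of $c$, no leg in the first copy of $I$ is fused with another leg. So (b) and (c) give $c\circ\PF_{\mc H}^\nu=\PF_{\mc K}^\nu\circ c$. Define
$$e_\nu:\ \mc K(x,\phi^\nu x,z)\xrightarrow{(\PF_{\mc K}^\nu)^{-1}}\mc K(\phi^\nu x,\phi^\nu x,z)\xrightarrow{\ e\ }\mc H(z).$$
Along $y=z=\phi^\nu x$ we obtain
\begin{equation}\label{zorro}
e_\nu\circ c=e\circ c\circ(\PF_{\mc H}^\nu)^{-1}=(\PF_{\mc H}^\nu)^{-1}:\ \mc H(x)\to\mc H(\phi^\nu x).
\end{equation}

\begin{thm}\label{thm-main}
For every connected reductive group $G$ over $F$ and all $N$, $I$, $W$, $j$, the generizations of $\mc H^j_{G,N,I,W}$ at all geometric points of $U^I$ are bijective, and $\mc H^j_{G,N,I,W}$ is an inductive limit of smooth sheaves.
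\end{thm}

\begin{proof}
For $\nu=(n,\dots,n)$ we have $\phi^\nu=\phi^n$, and $(\PF^\nu_{\mc H})^{-1}=\can_n$ by (b). By (\ref{zorro}), the morphisms $c$ and $e_n:=e_{(n,\dots,n)}$ satisfy the hypothesis of Proposition \ref{prop-crit}. This proves the first assertion. The second follows by Lemma \ref{lem-ind}.
\end{proof}

\section{The action of $\Weil(U,\ov\eta)^I$}

This section is not needed for Theorem \ref{thm-main}. We keep the notation of Sections 2 and 3, so that $t=\ov{\eta_I}$.

\sssec{}
Consider the $\Fqbar$-automorphisms of $K$ that induce a product of integral powers of the $\Frob_i$ on the perfection of the function field of $Y$ (\cite{laf} Remarque 8.18). They form an extension of $\Z^I$ by $\Pi_{\ov Y}$, which acts on $\mc H_t$ by \ref{input} (b). By Theorem \ref{thm-main}, the kernel of $\Pi_{\ov Y}\to\pi_1(\ov Y,t)$ acts trivially. Dividing by this kernel, we get a group $\FWeil(Y)$ acting on $\mc H_t$, and an exact sequence
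$$1\to\pi_1(\ov Y,t)\to\FWeil(Y)\to\Z^I\to1$$
in which $\pi_1(\ov Y,t)$ is an open subgroup. A specialization map from $\ov{\eta_I}$ to the diagonal image of $\ov\eta$ determines a surjection $\FWeil(Y)\to\Weil(U,\ov\eta)^I$ over $\Z^I$ (\emph{loc.\ cit.}). Let $R\subset\pi_1(\ov Y,t)$ be its kernel.

\sssec{}\label{drinfeld}
The classical lemma of Drinfeld identifies finite \'etale coverings of $U^I$ equipped with partial Frobenius morphisms with finite continuous $\pi_1(U,\ov\eta)^I$-sets (\cite{drinfeld} Theorem 2.1, \cite{lau} Theorem 8.1.4). Thus $R$ lies in every open normal subgroup of finite index of $\FWeil(Y)$.

\begin{prop}\label{prop-weil}
The action of $\FWeil(Y)$ on $\mc H_t$ factors through $\Weil(U,\ov\eta)^I$.
\end{prop}

\begin{proof}
Let $\mc F\subset\mc H$ be a constructible subsheaf. For $\nu\in\N^I$ the morphism $\phi^\nu$ is a universal homeomorphism. So there is a unique constructible subsheaf $\mc F^{(\nu)}\subset\mc H$ such that $\PF^\nu_{\mc H}$ maps $(\phi^\nu)^*\mc F^{(\nu)}$ onto $\mc F$. It is unchanged when $(1,\dots,1)$ is added to $\nu$. Hence
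$$H=\sum_{\nu\in\N^I}\mc F^{(\nu)}_t\subset\mc H_t$$
is stable under $\FWeil(Y)$. Let $Q$ be the profinite quotient of $\pi_1(\ov Y,t)$ that acts faithfully on $H$. Since $\mc F$ is arbitrary, it is enough to show that $R$ has trivial image in $Q$.

\smallskip
Step (1): \emph{$Q$ is topologically finitely generated.} Attach $M$ and $\mc G$ to $\mc F$ as in \ref{surj}, and $\Gamma_0$ to $\mc G$ as in \ref{setting}. Fix $\nu$. By Lemma \ref{lem-dense} applied to $\phi^\nu(t)$, some point $y=\phi^n\phi^\nu(t)$ satisfies the conclusion of Lemma \ref{lem-mono} for the sheaf $\mc G\oplus\pr_2^*\mc F^{(\nu)}$.

By (\ref{zorro}), the morphism $e_{\nu+(n,\dots,n)}:\mc G|_{y\times Z}\to\mc H|_Z$ sends $c_y(M)$ onto $\mc F^{(\nu)}_y$. As $\mc F^{(\nu)}$ is smooth near $y$, the image of $\mc G_{(y,\ov\xi)}$ under this morphism contains $\mc F^{(\nu)}_{\ov\xi}$. So an element of $\Pi_Z$ that acts trivially on the former space also acts trivially on the latter. By the choice of $y$, it follows that the kernel of $\Pi_0\to\Gamma_0$ acts trivially on $(\pr_2^*\mc F^{(\nu)})_{\ov\zeta}$.

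This holds for all $\nu$, with the same $\Gamma_0$. The map $\Pi_0\to\pi_1(\ov Y,t)$ induced by $\pr_2$ is surjective, since $\ov\xi\times Z$ is obtained from $\ov Y$ by an extension of algebraically closed fields. Thus $Q$ is a quotient of $\Gamma_0$, and we conclude by \ref{frattini}.

\smallskip
Step (2). We finish with an argument of Drinfeld (compare \cite{xue-fin} Section 3.2). By Step (1), $Q$ has finitely many open subgroups of each index. So its open characteristic subgroups have trivial intersection. Let $P\subset\pi_1(\ov Y,t)$ be the inverse image of one of them. It is normal in $\FWeil(Y)$. The discrete group $\FWeil(Y)/P$ is an extension of $\Z^I$ by a finite group. It is finitely generated and its center has finite index, so it is residually finite. By \ref{drinfeld}, $R\subset P$. Hence $R$ has trivial image in $Q$.
\end{proof}

\end{document}
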